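\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A construction of line arrangements with many pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum number of pentagonal cells in a simple arrangement of $n$ straight lines is shown to be $n^{2}/4-O(n)$, by means of tangents to a sequence of concentric circles. The construction also realizes, up to an error linear in $n$, every distribution of cells with at most six sides allowed by Euler's formula.
\bigskip\par
{\it Keywords}: arrangements of lines, face vectors, extremal problems in discrete geometry.
\end{abstract}

\section{Introduction}

In 1826 Steiner counted the regions into which lines in general position divide the plane \cite{ste26}. A century later Levi proved that $n$ nonconcurrent lines in the real projective plane always form at least $n$ triangles \cite{lev26}. The extreme values of the number $p_{k}$ of cells with $k$ sides are one of the themes of Gr\"unbaum's monograph \cite{gru72}, and later results are surveyed in \cite{fel17}.

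An arrangement of $n\geq 4$ projective lines is simple if no three of them are concurrent. It then has $\binom{n}{2}$ vertices, $n(n-1)$ edges and $\binom{n}{2}+1$ cells, so that
\begin{equation}\label{euler}
\sum_{k\geq 4}(k-3)p_{k}=\binom{n}{2}-3,\qquad p_{3}=4+\sum_{k\geq 5}(k-4)p_{k}.
\end{equation}
In particular $p_{k}<n^{2}/(2(k-3))$ for $k\geq 4$. For $k=4$ this bound is asymptotically reached by tangents to a conic, which form $n(n-3)/2$ quadrilaterals. For $k=6$ it is asymptotically reached by the arrangements of F\"uredi and Pal\'asti \cite{fur84}, in which almost all cells are triangles or hexagons. For $k\geq 7$ it cannot be approached: two triangles never share an edge, hence $p_{3}\leq n(n-1)/3$, and (\ref{euler}) gives the stronger bound $p_{k}<n^{2}/(3(k-4))$.

The remaining case is that of pentagons. The six lines determined by the equators of the icosidodecahedron form 10 triangles and 6 pentagons, and they attain the bound $p_{5}\leq (n^{2}-n-6)/4$ given by (\ref{euler}). For large $n$, previous work has dealt mainly with other questions. Infinite series with the greatest possible number of triangles were found by Forge and Ram\'{\i}rez Alfons\'{\i}n \cite{for98}, Bartholdi, Blanc and Loisel \cite{bar08}, and Parpalak and Utkin \cite{par26}. Arrangements without quadrilaterals go back to Simmons \cite{sim72} and earlier examples, and Roudneff showed that quadrilaterals and pentagons cannot both be scarce \cite{rou87,fel17}. We are not aware of an earlier determination of the leading term of the maximum $P_{5}(n)$ of $p_{5}$ over simple arrangements of $n$ lines.

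In this article we prove that, for every $n\geq 4$,
\begin{equation}\label{main}
\frac{n^{2}}{4}-7n\;\leq\; P_{5}(n)\;\leq\;\frac{n^{2}-n-6}{4}.
\end{equation}
We then show that (\ref{euler}) is the only asymptotic restriction on arrangements with cells of at most six sides, apart from $O(n)$ exceptional cells. The precise statement is (\ref{vector}) below. Our basic figure, tangents to a circle together with lines through its centre, is that of B\"or\"oczky's examples \cite{cro68}. The use of angles as coordinates, in which the lines become three parallel families, is in the spirit of \cite{fur84}, and the recursion is close to the doubling method of \cite{for98,bar08}. What we add is a step in which the number of lines is tripled, and which works for every $n$.

\section{The construction with tangents and diameters}

We work with finite sets of distinct lines in the affine plane, allowing parallels and multiple points. A cell is called {\it ordinary} if it is bounded and each of its vertices lies on exactly two lines. A line which does not carry a side of an ordinary cell is at a positive distance from its closure. Therefore an ordinary $k$-gon survives, slightly deformed, any sufficiently small displacement of the lines. A generic small displacement produces a simple projective arrangement, so for lower bounds it is enough to count ordinary cells.

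Let $\ell(\theta,\rho)$ be the line $x\cos\theta+y\sin\theta=\rho$. We call $\theta$, modulo $\pi$, its {\it angle}. Given finite sets $\Theta\subset{\bf R}/2\pi{\bf Z}$ and $\Psi\subset{\bf R}/\pi{\bf Z}$, the arrangement ${\cal A}(\Theta,\Psi)$ consists of the tangents $\ell(\theta,1)$, $\theta\in\Theta$, and the diameters $\ell(\psi,0)$, $\psi\in\Psi$. We put $\Sigma=\{2\psi+\pi:\psi\in\Psi\}\subset{\bf R}/2\pi{\bf Z}$ and we always require
\begin{equation}\label{generic}
\Sigma\cap(\Theta+\Theta)=\emptyset .
\end{equation}
The preimages of $\Theta$ and $\Sigma$ in ${\bf R}$ are denoted by the same letters.

On the strip $S=\{(\alpha,\beta):0<\beta-\alpha<\pi\}$ we define
\begin{equation}
\Phi(\alpha,\beta)=\frac{1}{\cos\frac{\beta-\alpha}{2}}\left(\cos\frac{\alpha+\beta}{2},\;\sin\frac{\alpha+\beta}{2}\right).
\end{equation}
Polar coordinates show that $\Phi$ is a covering of the exterior of the closed unit disc, with deck group generated by the translation by $(2\pi,2\pi)$. The scalar product of $\Phi(\alpha,\beta)$ with $(\cos\theta,\sin\theta)$ is $\cos(\frac{\alpha+\beta}{2}-\theta)/\cos\frac{\beta-\alpha}{2}$. Hence, with congruences modulo $2\pi$,
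\begin{equation}\label{incidence}
\begin{array}{lll}
\Phi(\alpha,\beta)\in\ell(\theta,1)&\Longleftrightarrow&\theta\equiv\alpha\ \mbox{ or }\ \theta\equiv\beta,\\[2pt]
\Phi(\alpha,\beta)\in\ell(\psi,0)&\Longleftrightarrow&\alpha+\beta\equiv 2\psi+\pi .
\end{array}
\end{equation}
The preimage of ${\cal A}(\Theta,\Psi)$ is thus formed by the three families of parallel lines $\alpha\in\Theta$, $\beta\in\Theta$ and $\alpha+\beta\in\Sigma$. By (\ref{generic}) they have no triple points.

By a {\it box} we mean a rectangle $I\times J\subset S$, where $I$ and $J$ are closed intervals between consecutive points of $\Theta$. Boxes are counted modulo the deck group. The map $\Phi$ is injective on each box, because its sides are shorter than $\pi$, and the images of different boxes have disjoint interiors.

The lines $\alpha+\beta\in\Sigma$ divide a box into polygons. The image of one of them is a closed disc whose interior avoids the lines of ${\cal A}(\Theta,\Psi)$ and whose boundary is contained in them. It is therefore the closure of a bounded cell. By (\ref{incidence}), the number of lines through a point is the same as the number of lines through its image. It follows that the cell is ordinary and has as many vertices as the polygon.

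Suppose now that the box is a square of side $h$. The values of $\alpha+\beta$ at its corners are $s,\,s+h,\,s+h,\,s+2h$ for some $s$, and none of them belongs to $\Sigma$. A line whose level lies in $(s,s+h)$ cuts off the first corner, and a line whose level lies in $(s+h,s+2h)$ cuts off the last one. We need two cases.
\bigskip\par
$\bullet$ (P) If $(s,s+2h)$ contains exactly one point of $\Sigma$, then the box gives a triangle and an ordinary pentagon.
\bigskip\par
$\bullet$ (H) If each of $(s,s+h)$ and $(s+h,s+2h)$ contains exactly one point of $\Sigma$, then the box gives two triangles and an ordinary hexagon.
\bigskip\par
The diameters all meet at the origin, and we replace this multiple point by a small copy of another arrangement. Let ${\cal B}$ have $|\Psi|$ lines, whose angles are close to the respective elements of $\Psi$, and let $\varepsilon{\cal B}$ be its image under the homothety of ratio $\varepsilon$. We take the tangents $\ell(\theta,1)$ together with the lines of $\varepsilon{\cal B}$.

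If the angles are close enough and $\varepsilon$ is small, then $\varepsilon{\cal B}$ is a small displacement of the set of diameters. The cells obtained from the boxes survive, and they remain outside the closed unit disc. The ordinary cells of $\varepsilon{\cal B}$ lie in the open unit disc, which the tangents do not meet. So the new arrangement has both collections of ordinary cells, and no cell is counted twice. We refer to this operation as the {\it insertion} of ${\cal B}$ in ${\cal A}(\Theta,\Psi)$.

\section{The arrangements associated with $q=3$ and $q=2$}

An insertion can be repeated only if the angles of the resulting lines are again under control. We keep them close to an arithmetic progression, whose difference $\delta>0$ need not divide $\pi$. We treat two cases at the same time:
\begin{equation}
q=3:\quad k_{q}=5,\ c_{q}=\tfrac14;\qquad\qquad q=2:\quad k_{q}=6,\ c_{q}=\tfrac16 .
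\end{equation}
The statement to be proved is the following.
\bigskip\par
$(*)$ {\it Let $\delta>0$, $\eta>0$ and $n=\lceil\pi/\delta\rceil$. There are $n$ distinct lines $\ell_{0},\dots,\ell_{n-1}$, the angle of $\ell_{j}$ being within $\eta$ of $j\delta$, which form at least $c_{q}n^{2}-7n$ ordinary $k_{q}$-gons.}
\bigskip\par
We use induction on $n$, for all $\delta$ and $\eta$ simultaneously. For $n\leq 3$ the bound is negative and there is nothing to prove. Let $n\geq 4$. Among the indices $0\leq j<n$ there are $m=\lceil n/q\rceil=\lceil\pi/(q\delta)\rceil$ multiples of $q$, and $m<n$. They will correspond to diameters. The other $r=n-m$ indices correspond to tangents, and $\Theta$ is defined as follows.
\bigskip\par
$\bullet$ For $q=3$ we take $j\delta$ if $j\equiv 1 \pmod 3$, and $j\delta+\pi$ if $j\equiv 2\pmod 3$. We put $h=3\delta$.
\bigskip\par
$\bullet$ For $q=2$ we take $j\delta$ if $j\equiv 1 \pmod 4$, and $j\delta+\pi$ if $j\equiv 3\pmod 4$. We put $h=4\delta$.
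\bigskip\par
In both cases the tangent with index $j$ has angle $j\delta$. Each of the half circles $[0,\pi)$ and $[\pi,2\pi)$ contains points of $\Theta$, and consecutive points in the same half circle differ by $h$. The closed arcs between such points are called {\it regular}. There are $r-2$ of them, and their interiors are disjoint.

For the diameters we take
\begin{equation}
\Psi=\{\tau+iq\delta:\ 0\leq i<m\},
\end{equation}
where $0<\tau<\eta/2$ is chosen so that (\ref{generic}) holds. This excludes only finitely many values of $\tau$. Let $\sigma=\pi+2\tau$. Between any two consecutive points of $\sigma+2\pi{\bf Z}$, the set $\Sigma$ coincides with a full arithmetic progression of difference $2q\delta$. This difference is $2h$ for $q=3$ and $h$ for $q=2$.

We say that two regular arcs $I,J$ form an {\it admissible} pair if, in ${\bf R}/2\pi{\bf Z}$,
\begin{equation}\label{adm}
J\cap I=\emptyset,\qquad J\cap(I+\pi)=\emptyset,\qquad J\cap(\sigma-I)=\emptyset .
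\end{equation}
These conditions are symmetric in $I$ and $J$. A closed arc of length $h$ meets at most three regular arcs, because all those which meet it fit in a length $3h$. For a fixed $I$, each condition in (\ref{adm}) therefore excludes at most three choices of $J$, and the choice $J=I$ is among those excluded by the first one. The number of unordered admissible pairs is then at least
\begin{equation}\label{pairs}
\frac{(r-2)(r-11)}{2}\;\geq\;\frac{r(r+1)}{2}-7r .
\end{equation}

Let $\{I,J\}$ be admissible. By the first two conditions, the difference $\beta-\alpha$ is never a multiple of $\pi$ for $\alpha\in I$, $\beta\in J$. After interchanging $I$ and $J$ if necessary, they lift to a square box $I\times J\subset S$. Different pairs give different boxes.

By the third condition, the range $[s,s+2h]$ of $\alpha+\beta$ on this box avoids $\sigma+2\pi{\bf Z}$. On this range $\Sigma$ is thus a full progression of difference $2q\delta$, which misses $s$, $s+h$ and $s+2h$. For $q=3$ it has exactly one point in $(s,s+2h)$, and we are in case (P). For $q=2$ it has exactly one point in each half of that interval, and we are in case (H). The position of the progression plays no role here, which is why no divisibility condition on $n$ is needed. Each admissible pair gives an ordinary $k_{q}$-gon.

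We now apply the induction hypothesis to the difference $q\delta$, with a tolerance smaller than $\eta/2$ and small enough for an insertion. We rotate the resulting $m$ lines by $\tau$ and insert them in ${\cal A}(\Theta,\Psi)$. The $n$ lines so obtained have the angles required in $(*)$.

It remains to add up the cells. We have $n^{2}-m^{2}=r(r+2m)$, with $2m\leq r+2$ if $q=3$ and $m\leq r+1$ if $q=2$. In both cases
\begin{equation}
c_{q}(n^{2}-m^{2})\leq\frac{r(r+1)}{2}.
\end{equation}
By (\ref{pairs}), the number of ordinary $k_{q}$-gons is at least
\begin{equation}
(c_{q}m^{2}-7m)+c_{q}(n^{2}-m^{2})-7r=c_{q}n^{2}-7n,
\end{equation}
and $(*)$ is proved. The case $q=3$, $\delta=\pi/n$ gives the lower bound in (\ref{main}). The upper bound follows from (\ref{euler}).

The arrangement for $q=3$ can be read from the ternary expansions of the indices. Apart from the last few lines of the recursion and from small rotations, the line with index $j=3^{v}j'$, $3\nmid j'$, is
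\begin{equation}
x\cos\frac{j\pi}{n}+y\sin\frac{j\pi}{n}=\pm\varepsilon_{v},\qquad 1=\varepsilon_{0}\gg\varepsilon_{1}\gg\varepsilon_{2}\gg\cdots,
\end{equation}
with the positive sign if $j'\equiv 1\pmod 3$ and the negative sign otherwise. For $n=81$ the two outer circles carry 54 and 18 tangents, and the left side of (\ref{pairs}) gives $1118+56=1174$ pentagons, the upper bound being 1618. For $n=243$ we get at least 13254 out of a possible 14700, and for $n=729$ at least 128204 out of a possible 132676.

\section{The face vectors of arrangements with cells of at most six sides}

In this section all the constants implied by $O(\cdot)$ are absolute. We first obtain all the mixtures of pentagons and hexagons, by means of one more insertion. Let $n=r+m$ with $m\leq r\leq 2m$, let $h=2\pi/r$, and take
\begin{equation}
\Theta=h{\bf Z},\qquad \Psi=\tau+\frac{\pi}{m}{\bf Z},
\end{equation}
with $\tau$ satisfying (\ref{generic}). Then $\Sigma$ is a progression whose difference $2\pi/m$ lies in $[h,2h]$, and it avoids $h{\bf Z}$. Each of the $r$ arcs $(uh,(u+1)h)$, $u\in{\bf Z}/r{\bf Z}$, contains at most one point of $\Sigma$, and two consecutive arcs cannot both be empty. There are $r-m$ empty arcs. Hence $2(r-m)$ pairs of consecutive arcs have exactly one empty member, and the other $2m-r$ pairs have none.

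The square $[ih,(i+1)h]\times[jh,(j+1)h]$ is a box when $e=j-i$ satisfies $2\leq e<r/2-1$. Modulo the deck group it is determined by $e$ and by the residue of $i+j$ modulo $2r$, which can be any residue with the parity of $e$. There are at least $r/4-2$ values of $e$ of each parity. Every residue $u$ of $i+j$ modulo $r$ therefore occurs for at least $r/2-4$ boxes.

On these boxes the range of $\alpha+\beta$ consists, modulo $2\pi$, of the closures of the arcs with indices $u$ and $u+1$. By (P) and (H) we obtain at least $r(r-m)-O(n)$ ordinary pentagons and $r(2m-r)/2-O(n)$ ordinary hexagons.

We insert one of the two arrangements given by $(*)$ for $\delta=\pi/m$, rotated by $\tau$. If $\mu=m/n\in[\frac13,\frac12]$, the result has at least $y_{5}n^{2}-O(n)$ ordinary pentagons and $y_{6}n^{2}-O(n)$ ordinary hexagons, where
\begin{equation}\label{mix}
\begin{array}{lll}
q=3:& y_{5}=(1-\mu)(1-2\mu)+\frac14\mu^{2},& y_{6}=\frac12(1-\mu)(3\mu-1),\\[4pt]
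q=2:& y_{5}=(1-\mu)(1-2\mu),& y_{6}=\frac12(1-\mu)(3\mu-1)+\frac16\mu^{2}.
\end{array}
\end{equation}
In both rows $2y_{5}+3y_{6}=\frac12$. As $\mu$ runs over $[\frac13,\frac12]$, the value $y_{5}$ covers $[\frac1{16},\frac14]$ in the first row and $[0,\frac29]$ in the second. These two intervals cover $[0,\frac14]$.

For $n\geq 6$, any $\mu\in[\frac13,\frac12]$ is within $1/n$ of a fraction $m/n$ in the same interval, and this replacement changes the counts by $O(n)$. So every pair $y_{5},y_{6}\geq 0$ with $2y_{5}+3y_{6}=\frac12$ is obtained for every $n$, the values $n<6$ being absorbed in the error term.

Next we add quadrilaterals. Let ${\cal B}$ be an affine arrangement with $n_{0}$ lines, which we may suppose to have no parallels or multiple points, and let $t=n-n_{0}$. We choose a line $L$ which is not parallel to any line of ${\cal B}$ and which misses the convex hull of its vertices. We take affine coordinates in which $L$ is $y=0$ and its $n_{0}$ intersections with ${\cal B}$ have $x>t$. The new lines are
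\begin{equation}
y=\varepsilon(2jx-j^{2}),\qquad j=1,\dots,t .
\end{equation}
For small $\varepsilon>0$ they do not meet the bounded cells of ${\cal B}$. They cross one another only at points with $x<t$. Two consecutive new lines, together with two lines of ${\cal B}$ which are consecutive along $L$, therefore bound an ordinary quadrilateral. This gives at least $tn_{0}-n$ of them.

Moreover, the map $(a,b)\mapsto(\frac{a+b}{2},\varepsilon ab)$ is injective on $a<b$, and the image of $(a,b)$ lies on the line $j$ exactly when $j=a$ or $j=b$. The squares $[i,i+1]\times[j,j+1]$ with $i\geq 1$ and $i+2\leq j\leq t-1$ give $t^{2}/2-O(n)$ further quadrilaterals. These lie within $O(\varepsilon t^{2})$ of the segment $0\leq x\leq t$ of $L$, so ${\cal B}$ does not meet them when $\varepsilon$ is small. Altogether we keep the ordinary cells of ${\cal B}$ and gain at least $(n^{2}-n_{0}^{2})/2-O(n)$ ordinary quadrilaterals.

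Now let $x_{4},x_{5},x_{6}$ be any nonnegative real numbers with
\begin{equation}\label{simplex}
x_{4}+2x_{5}+3x_{6}=\frac12 .
\end{equation}
We put $n_{0}=\lfloor n\sqrt{1-2x_{4}}\rfloor$. If $x_{4}<\frac12$ we take for ${\cal B}$ the arrangement of $n_{0}$ lines constructed above with $y_{k}=x_{k}/(1-2x_{4})$, $k=5,6$. If $x_{4}=\frac12$ we take ${\cal B}$ empty. After adding $n-n_{0}$ lines and making a generic small displacement, we have a simple projective arrangement with $p_{k}\geq x_{k}n^{2}-O(n)$ for $k=4,5,6$.

By (\ref{simplex}), these cells already account for all but $O(n)$ of the first sum in (\ref{euler}). The three lower bounds are therefore exact up to $O(n)$, and the larger cells contribute $O(n)$ to that sum. The second relation in (\ref{euler}) then gives $p_{3}$. We conclude that {\it for every $n\geq 4$ and every nonnegative solution of {\rm (\ref{simplex})} there is a simple arrangement of $n$ straight lines with}
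\begin{equation}\label{vector}
p_{3}=(x_{5}+2x_{6})n^{2}+O(n),\qquad p_{k}=x_{k}n^{2}+O(n)\ \ (k=4,5,6),\qquad \sum_{k\geq 7}kp_{k}=O(n).
\end{equation}
Conversely, (\ref{euler}) shows that (\ref{simplex}) is necessary for the existence of such a sequence of arrangements.

Arrangements of pseudolines also satisfy (\ref{euler}), so in the range covered by (\ref{vector}) they have no advantage over straight lines at the leading order. The lower bound in (\ref{main}) counts only bounded cells, and hence it holds in the Euclidean plane as well. By (\ref{euler}) and (\ref{main}), the maximum number of cells with at least five sides is also $n^{2}/4-O(n)$.

We have not determined the linear term of $P_{5}(n)$, and we do not know whether there are arbitrarily large arrangements with only triangles and pentagons. The leading coefficient of the maximum of $p_{k}$ for $k\geq 7$ is also out of reach of this construction, since three parallel families cut out no polygon with more than six sides.

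\end{document}
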